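# Well-Posed Robin Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Robin boundary term for general relativity whose Euclidean boundary value problem can be solved around every compact Einstein manifold with $\pi_1(M,\partial M)=0$. For all large values of the Robin parameter outside a discrete set, every nearby choice of boundary data has exactly one nearby solution, up to diffeomorphisms fixing the boundary. This holds in all dimensions $D\ge3$ and for any cosmological constant, with no genericity, curvature or convexity assumption. The action also has a form that tends to the Dirichlet action, a possibility that arXiv:1702.01429 argued against.

## 1 Introduction

General relativity has boundary terms for the Dirichlet problem [1], the Neumann problem [2], and the Robin problem of Krishnan, Maheshwari and Subramanian [3]. See [4] for other mixed conditions. Such a term makes solutions with the given data stationary. It does not ensure that they exist or are unique.

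In Euclidean signature the Dirichlet problem is not even elliptic [5, 6]. Anderson showed that fixing the conformal class and mean curvature of the boundary is elliptic [5], and Liu, Santos and Wiseman extended this to a one-parameter family [7]. Ellipticity still allows finitely many zero modes and obstructions, and for Anderson's data these occur already on the round ball. An and Huang [8] proved that they are absent on an open dense set of solutions when $D=3$. In higher dimensions they obtained generic results under further hypotheses.

Here we modify the construction of [3] and prove local existence and uniqueness around *every* solution, subject only to the topological assumption also made in [5, 8]. To our knowledge, no family of local covariant boundary conditions was previously known to have this property. We explain the mechanism in mechanics and field theory first. The gravitational action and the theorem are in section 4, and the proof is in section 5.

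## 2 Robin Mechanics

Consider a particle with several coordinates $q$, a fixed initial position, and the action $S_D=\int_0^T dt\,(\frac12\dot q^2-V)$. Let $C$ be an invertible symmetric matrix. To hold $P=\dot q+\xi Cq$ fixed at time $T$, we use
$$S_R=S_D-\Big(q\cdot\dot q+\frac\xi2\,q\cdot Cq\Big)\Big|_T,\qquad \delta S_R=\text{eom}-q\cdot\delta P .\tag{2.1}$$
We may add any function of the fixed quantity $P$. In particular,
$$S_R+\frac1{2\xi}P\cdot C^{-1}P=S_D+\frac1{2\xi}\,\dot q\cdot C^{-1}\dot q\,\Big|_T ,\tag{2.2}$$
which tends to $S_D$ as $\xi\to\infty$. The two formulations of Robin mechanics in [3] therefore differ only by a function of the data.

The action is insensitive to the signature of $C$, but the boundary value problem is not. Take two oscillators with frequencies $1$ and $\frac12$, with $q(0)=0$ and $T=\pi$, and let $C$ exchange them. Then
$$q_1=\xi\sin t,\qquad q_2=\sin(t/2)\tag{2.3}$$
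satisfies $\dot q_1+\xi q_2=\dot q_2+\xi q_1=0$ at $T$. Uniqueness fails for every $\xi$.

## 3 Robin Field Theory

A definite $C$ prevents this. Consider scalar fields on a compact connected Riemannian manifold $M$ with boundary $\Sigma$. A zero mode obeys
$$(-\Delta+V'')u=0\ \text{ in }M,\qquad \partial_nu+\xi Cu=0\ \text{ on }\Sigma .\tag{3.1}$$
Allow $\xi$ to be complex. Green's identity makes $\int_\Sigma\bar u\cdot\partial_nu$ real, so
$$\operatorname{Im}\xi\int_\Sigma\bar u\cdot Cu=0 .\tag{3.2}$$
If $C$ is definite and $\xi$ is not real, both $u$ and $\partial_nu$ vanish on $\Sigma$. Unique continuation then gives $u=0$.

One returns to real $\xi$ with the *analytic Fredholm theorem* [9]: for a holomorphic family of Fredholm operators over a connected open set $\Omega\subset\mathbb C$, the dimension of the kernel is constant outside a set with no accumulation point in $\Omega$. Zero modes therefore occur only at isolated real values of $\xi$. For scalars this conclusion is standard, see e.g. [10].

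To do the same for gravity, we need a definite $C$ and a Fredholm formulation.

## 4 Robin Gravity

Let $M$ be a smooth compact connected manifold of dimension $D=d+1\ge3$, with nonempty boundary $\Sigma$. A Riemannian metric $g$ determines the outward unit normal $n$, the induced metric $\gamma_{ij}$, and the extrinsic curvature $\Theta_{ij}=\nabla_in_j$ with trace $\Theta$. Write
$$E_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu},\qquad \tau_{ij}=\Theta_{ij}-\Theta\gamma_{ij}.$$
We call $g$ Einstein if $E(g)=0$, with $\Lambda$ fixed throughout. With $16\pi G_N=1$ and the overall sign of [3],
$$S_D=\int_M\sqrt g\,(R-2\Lambda)+2\int_\Sigma\sqrt\gamma\,\Theta,\qquad
\delta S_D=\int_M\sqrt g\,E_{\mu\nu}\delta g^{\mu\nu}+\int_\Sigma\sqrt\gamma\,\tau_{ij}\delta\gamma^{ij}.\tag{4.1}$$

The area density $\sqrt\gamma$ plays the part of $q\cdot Cq$. The configuration variable in [3] is $\gamma_{ij}$, and in this variable the Hessian of $\sqrt\gamma$ is not definite. As a function of the inverse metric, however, $\sqrt\gamma=\det(\gamma^{ij})^{-1/2}$ is strictly convex. So we use $\gamma^{ij}$, and hold fixed
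$$P_\xi(g)_{ij}=\sqrt\gamma\,(\tau_{ij}+\xi\gamma_{ij}).\tag{4.2}$$
Since $\gamma$ fluctuates, this is a different boundary condition from the one with upper indices.

Using $\delta\sqrt\gamma=-\frac12\sqrt\gamma\,\gamma_{ij}\delta\gamma^{ij}$, the boundary variation of $S_D-2\xi\int\sqrt\gamma$ is $\int P_{ij}\delta\gamma^{ij}$. Subtracting $\int P_{ij}\gamma^{ij}$ gives
$$S_R=\int_M\sqrt g\,(R-2\Lambda)+\int_\Sigma\sqrt\gamma\,\big[D\,\Theta-(D+1)\xi\big],\qquad
\delta S_R=\text{eom}-\int_\Sigma\gamma^{ij}\delta P_{ij}.\tag{4.3}$$
This is our Robin action. At $\xi=0$ it belongs to the family of actions in [7], where different data are held fixed.

It also has a form like (2.2). Put $\lambda=1/\xi$. When $\gamma+\lambda\tau$ is positive, define a metric $q$ on $\Sigma$ by $\sqrt q\,q_{ij}=\lambda P_{ij}$. Then
$$\sqrt q=\sqrt\gamma\,\det(1+\lambda\tau)^{\frac1{d+2}},\qquad q^{ij}\,\delta(\sqrt q\,q_{ij})=(d+2)\,\delta\sqrt q ,$$
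where determinants and traces refer to $\tau^i{}_j$. Adding $(d+2)\xi\int\sqrt q$ to (4.3), we find
$$S_\lambda=S_D+\int_\Sigma\sqrt\gamma\,\Big[\frac{d+2}{\lambda}\Big(\det(1+\lambda\tau)^{\frac1{d+2}}-1\Big)-\operatorname{tr}\tau\Big],\qquad
\delta S_\lambda=\text{eom}+\int_\Sigma(q^{ij}-\gamma^{ij})\,\delta P_{ij}.\tag{4.4}$$
The square bracket is $O(\lambda)$ and $q\to\gamma$. Both the action and the data thus become Dirichlet as $\lambda\to0$.

Now fix a smooth Einstein metric $\hat g$. Consider smooth complex solutions $h=\delta g$ of the linearized equation $E'h=0$, modulo Lie derivatives $\mathcal L_X\hat g$ with $X|_\Sigma=0$. We need two subspaces:

- $\mathcal K_\xi$, the Robin zero modes, defined by $\delta P_\xi=0$;
- $\mathcal Z$, the modes with $\delta\gamma_{ij}=\delta\Theta_{ij}=0$.

No boundary condition built from $\gamma_{ij}$ and $\Theta_{ij}$ can remove $\mathcal Z$. An example is a change in the length of the flat slab $T^d\times[0,1]$. The unique continuation theorem for the linearized Einstein equations [5, 11] states that
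$$\pi_1(M,\Sigma)=0\quad\Longrightarrow\quad\mathcal Z=0 .\tag{4.5}$$
The hypothesis means that $\Sigma$ is connected and $\pi_1(\Sigma)\to\pi_1(M)$ is onto.

For each unit vector $\zeta$ tangent to $\Sigma$, define on the background the symmetric matrix
$$a_\xi(\zeta)=\tau+\zeta\otimes\tau\zeta+\tau\zeta\otimes\zeta+\xi\,(1+2\,\zeta\otimes\zeta).\tag{4.6}$$
Let $\sigma_c$ be the set of complex $\xi$ for which some $a_\xi(\zeta)$ is singular. The coefficient of $\xi$ is positive definite, so $\sigma_c$ is a compact subset of the real line.

To bound it, let $\|\tau\|$ be the largest absolute eigenvalue of $\tau$ on $\Sigma$. For a real unit vector $u$ with $t=|\zeta\cdot u|$,
$$|u\cdot a_0u|\le\|\tau\|(1+2t)\le\tfrac32\|\tau\|(1+2t^2).$$
Hence
$$\sigma_c\subset\big[-\tfrac32\|\tau\|,\ \tfrac32\|\tau\|\big].\tag{4.7}$$

**Theorem.** *For every smooth Einstein metric $\hat g$ on $M$ there is a set $\sigma_d\subset\mathbb R\setminus\sigma_c$, with no accumulation point in $\mathbb R\setminus\sigma_c$, such that the following hold.*

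*(i) $\mathcal K_\xi=\mathcal Z$ for every complex $\xi\notin\sigma_c\cup\sigma_d$.*

*(ii) Suppose that $\mathcal Z=0$, as is the case if $\pi_1(M,\Sigma)=0$. Let $\xi\notin\sigma_c\cup\sigma_d$ be real. Then there are $C^\infty$ neighbourhoods $\mathcal U$ of $\hat g$ and $\mathcal P$ of $P_\xi(\hat g)$ with these properties:*

- *Every smooth symmetric tensor density $P\in\mathcal P$ equals $P_\xi(g_P)$ for a smooth Einstein metric $g_P\in\mathcal U$, which depends continuously on $P$.*
- *Any two Einstein metrics in $\mathcal U$ with the same $P_\xi$ differ by a diffeomorphism that is the identity on $\Sigma$.*

No constraint equation is imposed on $P$. All of its components are free.

## 5 Solving the Robin Problem

Besides (4.5) and the analytic Fredholm theorem, we use the standard Schauder theory of elliptic boundary value problems [12]. Hats are dropped in linearized formulas, and $e_i$ denotes a frame tangent to $\Sigma$.

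**Zero Modes**

For a perturbation $h$, write $k=\delta\gamma$ and $Nh=\delta(\sqrt\gamma\,\tau)/\sqrt\gamma$, both with lower indices. Then
$$\frac{\delta P_\xi}{\sqrt\gamma}=Nh+\xi\,Ck,\qquad Ck=k+\tfrac12(\operatorname{tr}k)\,\gamma .\tag{5.1}$$
By (4.1), the mixed derivative of $S_D[\hat g+s_1h_1+s_2h_2]$ at $s_1=s_2=0$ is
$$-\int_M\sqrt g\,\langle E'h_2,h_1\rangle-\int_\Sigma\sqrt\gamma\,\big[\langle Nh_2,k_1\rangle-2\operatorname{tr}(\tau k_1k_2)\big].$$
This expression is symmetric in $1\leftrightarrow2$, and so is its last term. For linearized solutions it follows that
$$\int_\Sigma\sqrt\gamma\,\langle Nh_1,k_2\rangle=\int_\Sigma\sqrt\gamma\,\langle Nh_2,k_1\rangle .$$
Green identities of this kind are also central in [5, 8].

Extend the identity complex bilinearly and take $h_1=h$, $h_2=\bar h$. It says that $\int\sqrt\gamma\,\langle Nh,\bar k\rangle$ is real. A Robin zero mode therefore satisfies the analogue of (3.2),
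$$\operatorname{Im}\xi\int_\Sigma\sqrt\gamma\,\Big(|k|^2+\tfrac12|\operatorname{tr}k|^2\Big)=0 .\tag{5.2}$$
If $\xi$ is not real, then $k=0$. Now (5.1) gives $\delta\tau_{ij}=0$, and hence $\delta\Theta_{ij}=0$ because $d\ge2$. Since $\mathcal Z\subset\mathcal K_\xi$ for every $\xi$, we have shown that
$$\mathcal K_\xi=\mathcal Z\qquad\text{for }\xi\notin\mathbb R .\tag{5.3}$$

**Gauge Fixing**

For every metric and every $\xi$, the Codazzi equation reads
$$\operatorname{div}_\gamma\big(P_\xi(g)/\sqrt\gamma\big)_i=E(n,e_i).\tag{5.4}$$
This momentum constraint is the usual obstacle to ellipticity for data of Neumann type. In the spirit of DeTurck [13], we turn it into an equation for a diffeomorphism of the boundary.

First define, on vector fields $X$ on $M$ that are tangent to $\Sigma$,
$$A_gX=\Big(\operatorname{div}_g\mathcal L_Xg,\ \ \big[(\mathcal L_Xg)(n,e_i)+g(X,e_i)\big]_\Sigma\Big).\tag{5.5}$$
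If $A_gX=0$, integration by parts gives
$$\frac12\int_M\sqrt g\,|\mathcal L_Xg|^2+\int_\Sigma\sqrt\gamma\,|X|^2=0 .$$
So $X$ is a Killing field that vanishes on $\Sigma$. There the antisymmetric tensor $\nabla X$ vanishes on a hyperplane, and is therefore zero. A Killing field is determined by its value and derivative at one point, so $X=0$.

Thus $A_g$ is injective for every metric $g$. Appendix A shows that $A_{\hat g}$ is elliptic of index zero. Consequently
$$A_{\hat g}:\ C^{m+2,\alpha}\longrightarrow C^{m,\alpha}(M)\times C^{m+1,\alpha}(\Sigma)\tag{5.6}$$
is an isomorphism for all $m\ge0$ and $0<\alpha<1$.

Our unknowns are a metric $g$ and a small vector field $v$ on $\Sigma$. Let $\varphi_v=\exp v$ be the diffeomorphism of $\Sigma$ defined using $\hat\gamma$, and put
$$W^\mu=\hat g^{\mu\nu}\hat g^{\rho\sigma}\hat\nabla_\rho\, g_{\sigma\nu}.$$
Given $P$, we impose one equation in $M$ and four on $\Sigma$:
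$$E(g)-\tfrac12\mathcal L_Wg=0,\tag{5.7a}$$
$$\hat g(W,\hat n)=0,\tag{5.7b}$$
$$g(\hat n,e_i)+\hat\gamma_{ij}v^j=0,\tag{5.7c}$$
$$P_\xi(g)-\varphi_v^*P=0,\tag{5.7d}$$
$$2\operatorname{div}_\gamma\big(\varphi_v^*P/\sqrt\gamma\big)_i+g(W,e_i)=0 .\tag{5.7e}$$
The divergence gauge is used in [5]. Conditions like (5.7b) and (5.7c), without $v$, are familiar from umbilic boundaries [14].

Every $C^3$ solution has $W=0$. Indeed, $W$ is tangent to $\Sigma$ by (5.7b). The Bianchi identity and (5.7a) give $\operatorname{div}_g\mathcal L_Wg=0$. Substituting (5.7d), (5.4) and (5.7a) into (5.7e) gives $(\mathcal L_Wg)(n,e_i)+g(W,e_i)=0$. So $A_gW=0$, and $W$ vanishes.

Using (5.4) again for the converse, we see that (5.7) is equivalent to
$$E(g)=0,\qquad P_\xi(g)=\varphi_v^*P,\qquad W=0,\qquad\text{and (5.7c)}.\tag{5.8}$$

Let $F_\xi(g,v;P)$ denote the left sides of (5.7). We take $g$ and $v$ in $C^{3,\alpha}$. The five components of $F_\xi$ then lie in $C^{1,\alpha}$, $C^{2,\alpha}$, $C^{3,\alpha}$, $C^{2,\alpha}$ and $C^{1,\alpha}$ respectively.

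Let $F'_\xi$ be the derivative with respect to $(g,v)$ at $(\hat g,0;\hat P)$, where $\hat P=P_\xi(\hat g)$. It is affine in $\xi$, so after complexifying the spaces it is defined for all $\xi\in\mathbb C$.

Differentiating the Bianchi identity and (5.4), the argument just given shows that $A_{\hat g}(\operatorname{div}h)=0$ on the kernel of $F'_\xi$. This kernel therefore consists exactly of the pairs $(h,v)$ satisfying
$$E'h=0,\qquad \delta P_\xi=\mathcal L_v\hat P,\tag{5.9}$$
together with the gauge conditions
$$\operatorname{div}h=0,\qquad h_{ni}+v_i=0 .\tag{5.10}$$

**The Fredholm Property**

Separate the first four equations from the fifth:
$$F'_\xi\begin{pmatrix}h\\ v\end{pmatrix}=\begin{pmatrix}\mathcal H&\mathcal B_1\\ \mathcal B_2&\mathcal V\end{pmatrix}\begin{pmatrix}h\\ v\end{pmatrix}.\tag{5.11}$$
Equation (5.7e) contains at most one derivative of $g$. So $\mathcal B_2$ maps boundedly into $C^{2,\alpha}(\Sigma)$, and it is compact as a map into $C^{1,\alpha}(\Sigma)$. Up to a compact operator, (5.11) is triangular.

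The block $\mathcal H$ consists of the interior operator $E'h-\frac12\mathcal L_{\operatorname{div}h}\,g$ and three boundary operators. Their principal parts are
$$\partial_nh_{nn}+\partial^ih_{ni},\qquad h_{ni},\qquad \sqrt\gamma\,(b_{ij}-\gamma_{ij}\operatorname{tr}b),\quad\text{where } b_{ij}=\tfrac12\partial_nh_{ij}-\partial_{(i}h_{j)n}.$$
These are obtained from
$$\big(\partial_nh_{nn},\ h_{ni},\ \partial_nh_{ij}\big)\tag{5.12}$$
by an invertible triangular transformation of $C^{2,\alpha}\times C^{3,\alpha}\times C^{2,\alpha}$. Appendix A shows that the interior operator with the conditions (5.12) is elliptic of index zero. Lower order terms are compact, so $\mathcal H$ is Fredholm of index zero for every $\xi$.

The remaining block is $\mathcal Vv=2\operatorname{div}(\mathcal L_v\hat P/\sqrt\gamma)$, an operator on the closed manifold $\Sigma$. With $p=\tau+\xi\gamma$,
$$\frac{(\mathcal L_v\hat P)_{ij}}{\sqrt\gamma}=v^l\nabla_lp_{ij}+p_{lj}\nabla_iv^l+p_{il}\nabla_jv^l+p_{ij}\nabla_lv^l .$$
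Taking the divergence, the principal symbol of $\mathcal V$ at a unit covector $\zeta$ is
$$-2\,(p+\zeta\otimes p\zeta+p\zeta\otimes\zeta)=-2\,a_\xi(\zeta).\tag{5.13}$$
So $\mathcal V$ is elliptic precisely when $\xi\notin\sigma_c$.

For large positive $\xi$, the matrix $a_\xi$ is positive definite. Then $\mathcal V$ can be deformed through elliptic operators to the Laplacian, and has index zero. The set $\mathbb C\setminus\sigma_c$ is connected by (4.7), so the index vanishes throughout it. We conclude that **$F'_\xi$ is Fredholm of index zero for all $\xi\notin\sigma_c$.**

The triangular structure also gives regularity. Let $\xi\notin\sigma_c$ be real and $P$ smooth. Suppose that $(g,v)\in C^{m,\alpha}$, $m\ge3$, solves (5.7), and is close enough to the background for both blocks to remain elliptic.

1. Equation (5.7e) is an elliptic system for $v$ with coefficients and source in $C^{m-1,\alpha}$. Hence $v\in C^{m+1,\alpha}$.
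2. The other equations form an elliptic boundary value problem for $g$, with principal coefficients in $C^{m,\alpha}$ and interior source in $C^{m-1,\alpha}$. The sources in the first order boundary conditions are now in $C^{m,\alpha}$, and the source in (5.7c) is in $C^{m+1,\alpha}$. Hence $g\in C^{m+1,\alpha}$.

By induction the solution is smooth. The Schauder estimates bound each of its norms uniformly when $P$ ranges over a bounded set in $C^\infty$. The same two steps show that $\ker F'_\xi$ consists of smooth pairs, for every complex $\xi\notin\sigma_c$.

**The Exceptional Values**

For every smooth $X$ tangent to $\Sigma$, the pair $(\mathcal L_Xg,X|_\Sigma)$ solves (5.9) by covariance. Any $v$ extends to such an $X$ and can thereby be removed. The smooth solutions of (5.9), modulo these pairs, are therefore identified with $\mathcal K_\xi$.

Adding $(\mathcal L_Xg,X|_\Sigma)$ changes the left sides of (5.10) by exactly $A_{\hat g}X$. By (5.6), each class has a unique representative obeying (5.10). Hence
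$$\ker F'_\xi\cong\mathcal K_\xi\qquad\text{for }\xi\notin\sigma_c .\tag{5.14}$$

Apply the analytic Fredholm theorem on $\mathbb C\setminus\sigma_c$. The dimension of $\mathcal K_\xi$ is finite, and is constant outside a set with no accumulation point in this domain. By (5.3) the constant is $\dim\mathcal Z$.

Let $\sigma_d$ be the set where the dimension differs from this constant. It is real, again by (5.3). Since $\mathcal Z\subset\mathcal K_\xi$, part (i) follows.

**Existence**

Assume now that $\mathcal Z=0$ and that $\xi\notin\sigma_c\cup\sigma_d$ is real. Then $F'_\xi$ is injective and has index zero, so it is invertible.

We use the standard fact that composition $(u,\varphi)\mapsto u\circ\varphi$ is a $C^1$ map from $C^{m+3}\times C^{m,\alpha}$ to $C^{m,\alpha}$ for $m\ge1$. Thus $F_\xi$ is $C^1$ if the parameter $P$ is taken in $C^5$.

The implicit function theorem gives a $C^{3,\alpha}$ neighbourhood $\mathcal O$ of $(\hat g,0)$ and a $C^5$ neighbourhood $\mathcal P_0$ of $\hat P$ such that (5.7) has exactly one solution $(g,v)\in\mathcal O$ for each $P\in\mathcal P_0$. This solution depends continuously on $P$. If the neighbourhoods are small, it is smooth whenever $P$ is. The uniform bounds above, with interpolation, give continuity in $C^\infty$.

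It remains to undo $\varphi_v$. Choose an auxiliary metric on $M$ equal to $dr^2+\hat\gamma$ near $\Sigma$. For $X$ tangent to $\Sigma$ and small in $C^1$, its exponential map defines a diffeomorphism $\Phi_X=\exp X$ of $M$ that restricts to $\varphi_{X|_\Sigma}$.

Extend $v$ to a vector field $X_v$ using a fixed cutoff in this collar, and set
$$g_P=(\Phi_{X_v}^{-1})^*g .$$
By (5.8), $g_P$ is Einstein and $P_\xi(g_P)=P$. It depends continuously on $P$ and equals $\hat g$ when $P=\hat P$.

**Uniqueness**

Given a metric $g$ near $\hat g$, we look for $X$ such that the pair $(\Phi_X^*g,\,X|_\Sigma)$ satisfies $W=0$ and (5.7c). The left sides of these two conditions form a $C^1$ map of $(X,g)\in C^{4,\alpha}\times C^6$ into $C^{2,\alpha}(M)\times C^{3,\alpha}(\Sigma)$. Its derivative in $X$ at $(0,\hat g)$ is the isomorphism (5.6). So there is a solution $X(g)$, which tends to zero as $g\to\hat g$.

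Choose $\mathcal U$ so small that, for $g\in\mathcal U$, this pair lies in $\mathcal O$ and $P_\xi(g)\in\mathcal P_0$. If $g$ is Einstein, the pair satisfies (5.8), and hence (5.7), with $P=P_\xi(g)$.

Two Einstein metrics $g_1,g_2\in\mathcal U$ with the same data therefore give the same pair:
$$\Phi_1^*g_1=\Phi_2^*g_2,\qquad \Phi_1|_\Sigma=\Phi_2|_\Sigma .$$
The map $\Phi_2\circ\Phi_1^{-1}$ is the identity on $\Sigma$. It is an isometry between smooth metrics, so it is smooth.

Finally, choose $\mathcal P$ so small that $g_P\in\mathcal U$ for all $P\in\mathcal P$. This proves part (ii). $\square$

## 6 Comments

**The Flat Ball**

The theorem applies to the round ball, where Anderson's data are degenerate [8]. The ball also shows that $\sigma_d$ cannot be omitted, even at large $\xi$.

For unit radius, $\tau=-(d-1)\gamma$ and $\sigma_c=\{d-1\}$. Put $\mu=\xi-d+1$. Let $f$ be a spherical harmonic of degree $\ell\ge2$, with $\Delta f=-\nu f$ and $\nu=\ell(\ell+d-1)$.

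Take $h=\mathcal L_Xg$ with $X|_\Sigma=fn+\nabla f/(2\mu)$. Then $k=2f\gamma+\mu^{-1}\nabla\nabla f\neq0$, and the shape operator changes by $B=-\nabla\nabla f-f\gamma$. So
$$\frac{\delta P_\xi}{\sqrt\gamma}=B-(\operatorname{tr}B)\gamma+\mu\,Ck=\Big[(d+2)\mu+d-1-\tfrac32\nu\Big]f\,\gamma .$$
Hence $\sigma_d$ contains the unbounded sequence
$$\xi_\ell=\frac{3\ell(\ell+d-1)+2(d^2-1)}{2(d+2)} .\tag{6.1}$$

**A Fixed Robin Parameter**

The allowed values of $\xi$ depend on the background. One can instead fix $\xi$ first. Assume $\pi_1(M,\Sigma)=0$, and choose a countable $C^\infty$-dense set of Einstein metrics on $M$. The union of their sets $\sigma_d$ is countable, and invertibility of $F'_\xi$ is an open condition on the background.

It follows that, for all but countably many real $\xi$, conclusion (ii) holds on an open dense subset of the Einstein metrics with $\xi\notin\sigma_c$. This is a Robin counterpart of the generic results of [8], valid for all $D\ge3$ and all $\Lambda$.

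**Upper Indices**

Up to signs, the data of [3] are $\tilde P^{ij}=\sqrt\gamma\,(\tau^{ij}+\xi\gamma^{ij})$. Our gauge fixing works for them as well. The symbol (5.13) is replaced by $2p(\zeta,\zeta)$ times the identity. The problem is therefore Fredholm of index zero when $\tau+\xi\gamma$ is definite, and conclusion (ii) holds if in addition there are no zero modes.

The step that fails is (5.2). Its integrand becomes $|k|^2-\frac12|\operatorname{tr}k|^2$, which is not definite.

In $D=3$ the theorem is in fact false for these data. On the unit ball, $\tilde P^{ij}=(\xi-1)\sqrt\gamma\,\gamma^{ij}$ is invariant under Möbius transformations of $S^2$. Extend non-isometric Möbius transformations near the identity to the ball, and pull back the flat metric. The resulting solutions are arbitrarily close to the original and have different induced metrics, yet they have the same $\tilde P$ for every $\xi$. We do not know whether such examples exist for $D\ge4$.

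**Scope**

The theorem concerns Euclidean solutions near a given one. We make no claim about global uniqueness or Lorentzian evolution. The Dirichlet limit in (4.4) is a limit of the action and the data; we have not shown that solutions converge.

## A Reflecting Boundary Conditions

Let $L$ be a second order elliptic operator on tensors, with principal symbol built from the metric alone. At $\Sigma$, call a component even or odd according to its number of normal indices. Prescribe the odd components and the normal derivatives of the even ones. For symmetric tensors these are the conditions (5.12).

We check the complementing condition of [12]. Freeze the coefficients and fix a nonzero tangential frequency. This gives an ordinary differential equation in the normal coordinate, invariant under reflection in the boundary. Ellipticity excludes purely imaginary exponents, and reflection exchanges growing and decaying solutions. So the number of decaying solutions equals the number of boundary conditions.

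A decaying solution with zero boundary data extends by reflection to a $C^1$ solution on the whole line, decaying at both ends. Its Fourier transform vanishes by ellipticity. The complementing condition therefore holds.

Suppose further that $L$ can be deformed, through such operators, to one whose principal part is the Laplacian followed by a bundle automorphism. Then its index is zero. Indeed, the index is constant along the deformation, and $-\Delta+1$ with these mixed Dirichlet and Neumann conditions is invertible by the Lax–Milgram lemma and Schauder theory.

For $A_{\hat g}$, use the family $\Delta X+(1-2s)\nabla\operatorname{div}X$ with $0\le s\le\frac12$. Up to sign, its symbol at a unit covector $\eta$ is
$$J_s=1+(1-2s)\,\eta\otimes\eta ,\tag{A.1}$$
which is invertible. The condition $X_n=0$ is built into the domain. The boundary operator in (5.5) then has principal part $\partial_nX_i$. So $A_{\hat g}$ is elliptic of index zero.

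For $\mathcal H$, use
$$L_sh=E'h-\tfrac12\mathcal L_{W_s}g+s\,(\operatorname{div}W_s)\,g,\qquad W_s=\operatorname{div}h-s\,\nabla\operatorname{tr}h,\qquad 0\le s\le\tfrac12 .\tag{A.2}$$
Here $L_0$ is the interior operator of $\mathcal H$. Up to lower order terms,
$$\mathrm{Ric}'h=-\tfrac12\Delta h+\tfrac12\mathcal L_{W_{1/2}}g,\qquad\text{so}\qquad L_{1/2}h=-\tfrac12\Delta\big(h-\tfrac12(\operatorname{tr}h)g\big).\tag{A.3}$$
Trace reversal is invertible for $D\ge3$, so only the ellipticity of $L_s$ remains to be checked.

Suppose that the symbol of $L_s$ at $\eta$ annihilates $h$, and put $w=h\eta-s(\operatorname{tr}h)\eta$. Contracting with $\eta$ and using the Bianchi identity gives $J_sw=0$, so $w=0$. The symbol of $E'$, and hence that of $\mathrm{Ric}'$, then annihilates $h$. By (A.3), $h=\eta\otimes X+X\otimes\eta$ for some $X$. But then $w=J_sX$, so $X=0$ and $h=0$.

## B A Dirichlet Limit with Upper Indices?

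The appendix of [3] examines boundary terms quadratic in the momentum. Finding none that works, it concludes that Robin gravity has only a Neumann limit. The construction behind (4.4) gives a Dirichlet limit for the data of [3] too, provided $D\ge4$.

In our conventions their action is
$$\tilde S_R=S_D+\int_\Sigma\sqrt\gamma\,\big[\operatorname{tr}\tau+(d-2)\xi\big],\qquad\delta\tilde S_R=\text{eom}+\int_\Sigma\gamma_{ij}\,\delta\tilde P^{ij}.$$
When $\gamma+\lambda\tau$ is positive, define $\tilde q$ by $\sqrt{\tilde q}\,\tilde q^{ij}=\lambda\tilde P^{ij}$. Then
$$\sqrt{\tilde q}=\sqrt\gamma\,\det(1+\lambda\tau)^{\frac1{d-2}},\qquad \tilde q_{ij}\,\delta(\sqrt{\tilde q}\,\tilde q^{ij})=(d-2)\,\delta\sqrt{\tilde q}.$$
Subtracting $(d-2)\xi\int\sqrt{\tilde q}$ gives
$$\tilde S_\lambda=S_D+\int_\Sigma\sqrt\gamma\,\Big[\operatorname{tr}\tau-\frac{d-2}{\lambda}\Big(\det(1+\lambda\tau)^{\frac1{d-2}}-1\Big)\Big],\qquad
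\delta\tilde S_\lambda=\text{eom}+\int_\Sigma(\gamma_{ij}-\tilde q_{ij})\,\delta\tilde P^{ij}.\tag{B.1}$$
As $\lambda\to0$, we have $\tilde S_\lambda\to S_D$ and $\tilde q\to\gamma$. In four dimensions the result is a polynomial:
$$\tilde S_\lambda=S_D-\int_\Sigma\sqrt\gamma\,\Big[\frac\lambda2\big((\operatorname{tr}\tau)^2-\operatorname{tr}(\tau^2)\big)+\lambda^2\det\tau\Big].\tag{B.2}$$
The quadratic ansatz misses only the last term.
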